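\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CW}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ptop}{P^{\mathrm{top}}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\si}{\sigma}

\begin{document}

\title{Plabic links are not determined by their quivers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a plabic graph whose quiver has no loops or $2$-cycles. Galashin and Lam conjectured that the point count of the quiver is the top coefficient of the HOMFLY polynomial of the link of $G$. They also conjectured that, for connected $G$, the whole HOMFLY polynomial depends only on the mutation class of the quiver.

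We disprove both conjectures. The first fails in finite type $D_{2p}$. The second fails in affine type $A$, even for graphs with rigid potentials.

We explain the failure by means of a $2$-dimensional CW-complex attached to the quiver. The complex determines a grading of the quiver, and the graded quiver determines the Alexander polynomial up to a power of $1-t$. This gives conditions under which the latter is a mutation invariant.
\end{abstract}

\maketitle

\section{Introduction.}

A plabic graph is a planar graph with vertices colored black and white \cite{Po}. Such a graph $G$ gives rise to a quiver $Q_G$, whose vertices are the bounded faces of $G$, and to an oriented link $L_G$ in the $3$-sphere \cite{STWZ,FPST}. Links of plane curve singularities, closures of positive braids and positroid links all arise in this way. Local moves on $G$ preserve $L_G$ and change $Q_G$ by mutations. Most mutations do not come from local moves, so it is natural to ask what the mutation class of $Q_G$ remembers about $L_G$.

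Galashin and Lam \cite{GL} proposed an answer. Call $G$ \emph{simple} if $Q_G$ has no loops and no oriented $2$-cycles. Let $P$ be the HOMFLY polynomial, $\Ptop$ its term of top degree in $a$, and $R(Q;q)$ the normalized number of $\mathbb{F}_q$-points of the cluster variety of $Q$ (see section 3 for conventions). For connected simple graphs their conjectures read as follows.

\begin{enumerate}[label=(\Alph*)]
\item $R(Q_G;q)=\Ptop(L_G;q)$.
\item If $Q_G$ and $Q_{G'}$ are mutation equivalent, then $P(L_G)=P(L_{G'})$.
\end{enumerate}

\noindent Statement (A) is the main conjecture of \cite{GL}. It is proved there for leaf recurrent graphs, a class containing reduced plabic graphs and plabic fences. In the direction of (B), Schwartz \cite{Sch} showed that $P(L_G)$ can be computed from $Q_G$ when $Q_G$ is a forest.

A plabic graph carries more than a quiver. It also defines a potential $W_G$ and a grading for which $W_G$ has degree one. Informally:
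$$
\left\{\begin{array}{c}\text{Plabic graphs}\\ \text{up to moves}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{Graded quivers}\\ \text{with potential}\\ \text{up to mutation}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{Quivers}\\ \text{up to mutation}\end{array}\right\}.
$$
Our main result is that the second arrow loses information about the link.

\begin{theorem}\label{main}
There are connected simple plabic graphs $G(p,r)$, defined for $p,r\geq0$ with $p+r\geq3$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Let $p>r\geq1$. The quivers of $G(p,2r)$ and $G(r,2p)$ are mutation equivalent to the same acyclic quiver, and both potentials are rigid. The two links have different Alexander polynomials.
\item Let $p\geq3$. The quiver of $G(p,0)$ has finite type $D_{2p}$, and its point count has a double pole at $q=1$. The link of $G(p,0)$ has $\Ptop=q^{2p}+1$.
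\end{enumerate}
In particular, conjectures \textup{(A)} and \textup{(B)} are both false.
\end{theorem}

The smallest examples of either kind have six bounded faces. We also show that the Alexander specialization of (B) essentially survives under two hypotheses. Put $\Lambda=\ZZ[t^{\pm1},(1-t)^{-1}]$, and let $\mathcal{A}(L)$ be the Alexander module of a link $L$ tensored with $\Lambda$. The order of $\mathcal A(L)$ is the Alexander polynomial up to a factor $\pm t^i(1-t)^j$. For a knot the localization changes nothing.

\begin{theorem}\label{positive}
Let $G,G'$ be connected simple plabic graphs whose quivers are connected and mutation equivalent. Assume that
\begin{enumerate}[label=(\alph*)]
\item the potential $W_{G'}$ is non-degenerate;
\item every cycle occurring in $W_G$ is chordless.
\end{enumerate}
Then $\mathcal{A}(L_G)\cong\mathcal{A}(L_{G'})$. Neither hypothesis can be dropped.
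\end{theorem}

The method comes from Abrikosov \cite{Abr}. He attaches a $2$-cell to a quiver along each cycle of a primitive potential, describes such potentials by the second cohomology of the resulting complex, and follows the cohomology class through mutations. The same complex appears in \cite{HI}. We use this idea one degree lower. A grading is a $1$-cochain whose coboundary equals $1$ on every $2$-cell, so gradings modulo coboundaries form a torsor over the first cohomology. The complex of a plabic graph is contractible and singles out one grading. But only its chordless cells are forced by the quiver, and the subcomplex formed by these cells can have nonzero first cohomology. This is what happens in Theorem \ref{main}(i).

Several ingredients have appeared before. Graded mutation is due to Amiot and Oppermann \cite{AO14}. In \cite{AO13} they classified gradings in affine type $A$ by an integer weight and computed the corresponding Coxeter polynomials; our formula (\ref{det}) has the same shape. Fomin and Neville \cite{FN} defined Alexander polynomials of cyclically ordered quivers. The result closest to Theorem \ref{positive} is that of Casals \cite{Cas}: the mutation class of the quiver of a malleable divide determines the integral monodromy module of the singularity. His argument uses an equivariant Euler form, of which our matrix (\ref{E}) is an elementary version. Theorem \ref{alex} below relates this matrix to the link for any connected simple plabic graph with connected quiver, whether or not the link is fibered.

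\medskip
The paper is organized as follows. Section 2 concerns graded quivers with potential. In section 3 we define the complex of a plabic graph, compute $\mathcal{A}(L_G)$ and prove the isomorphism in Theorem \ref{positive}. Section 4 contains the graphs $G(p,r)$ and the proof of Theorem \ref{main}.

\section{Graded quivers with potential and their mutations.}

\subsection{Generalities on quivers with potential.}
We work over $\mathbb{C}$ and follow \cite{DWZ}, writing paths from left to right. A potential $W$ on a quiver $Q$ is a possibly infinite linear combination of oriented cycles, taken up to rotation.

Let $k$ be a vertex lying on no $2$-cycle. The premutation of $(Q,W)$ at $k$ adds an arrow $[ab]$ for each pair $a:i\to k$, $b:k\to j$. It replaces $a$ and $b$ by opposite arrows $a^*$ and $b^*$, and it replaces $W$ by $[W]+\sum[ab]b^*a^*$, where $[W]$ is $W$ with each $ab$ changed to $[ab]$. After a change of arrows the result splits into a part with no quadratic terms and a sum of $2$-cycles. The first part is the mutation $\mu_k(Q,W)$.

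A potential is \textbf{non-degenerate} if no sequence of mutations produces a quiver with a $2$-cycle. In that case the quivers change by the usual mutation rule. A potential is \textbf{rigid} if every cycle is cyclically equivalent to an element of its Jacobian ideal. An oriented cycle is \textbf{chordless} if its vertices are distinct and no other arrow joins two of them. We use two known facts.

\begin{proposition}\label{known}
\begin{enumerate}[label=(\roman*)]
\item \textup{\cite{DWZ}} The zero potential on an acyclic quiver is rigid, rigidity is preserved by mutations, and a rigid potential without quadratic terms is non-degenerate.
\item \textup{\cite{GLS}} Every chordless oriented cycle occurs with nonzero coefficient in every non-degenerate potential.
\end{enumerate}
\end{proposition}

\subsection{Mutation of gradings.}

\begin{definition}
A \textbf{grading} of $(Q,W)$ is an integer function $d$ on arrows such that every cycle occurring in $W$ has total degree $1$. The \textbf{Euler matrix} $E=E(Q,d)$ has rows and columns indexed by the vertices, and entries
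\begin{equation}\label{E}
E_{ij}=(1-t)\delta_{ij}-\sum_{a:i\to j}t^{d(a)}+\sum_{a:j\to i}t^{1-d(a)}.
\end{equation}
We write $\coker E$ for the quotient of the free $\Lambda$-module on the vertices by the columns of $E$.
\end{definition}

Adding a coboundary to $d$ conjugates $E$ by a diagonal matrix of powers of $t$. Two opposite arrows whose degrees add up to $1$ contribute nothing to $E$.

The premutation at $k$ is graded by
$$
d([ab])=d(a)+d(b),\qquad d(a^*)=1-d(a),\qquad d(b^*)=-d(b).
$$
By \cite[Section 6]{AO14} the splitting can be done by a change of arrows that preserves degrees. So $\mu_k(Q,W)$ inherits a grading $d'$, and the deleted arrows come in opposite pairs of total degree $1$.

\begin{lemma}\label{mut}
The Euler matrices before and after a graded mutation differ by invertible row and column operations over $\ZZ[t^{\pm1}]$, and they have the same determinant.
\end{lemma}

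\begin{proof}
By the above, the new matrix $E'$ can be computed on the premutation. Put $\alpha_i=\sum_{a:i\to k}t^{d(a)}$ and $\beta_j=\sum_{b:k\to j}t^{d(b)}$, and let a bar denote $t\mapsto t^{-1}$. For $i,j\neq k$ we have
\begin{gather*}
E_{ik}=-\alpha_i+t\bar\beta_i,\qquad E_{kj}=-\beta_j+t\bar\alpha_j,\qquad E_{kk}=E'_{kk}=1-t,\\
E'_{ik}=\alpha_i-\bar\beta_i,\qquad E'_{kj}=t\beta_j-t\bar\alpha_j,\qquad E'_{ij}=E_{ij}-\alpha_i\beta_j+t\bar\beta_i\bar\alpha_j.
\end{gather*}
Add $\alpha_i$ times row $k$ of $E$ to each row $i\neq k$. Then add $\bar\alpha_j$ times column $k$ to each column $j\neq k$. The entries in positions $(i,j)$, $(i,k)$, $(k,j)$ become $E'_{ij}$, $-tE'_{ik}$, $-t^{-1}E'_{kj}$. It remains to multiply row $k$ by $-t$ and column $k$ by $-t^{-1}$.
\end{proof}

\section{Complexes and links from plabic graphs.}

\subsection{Construction of the complex $\CW(G)$.}
Our plabic graphs are connected and lie in the open unit disk $D$. Such graphs are often drawn with legs going to $\partial D$. Attaching or removing a leg changes neither the quiver nor the link \cite{FPST,GL}, so we omit legs.

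The quiver $Q_G$ has a vertex in each bounded face. It has an arrow across each edge that joins vertices of different colors and has bounded faces on both sides. The white endpoint is on the left of the arrow. From now on we assume that $G$ is simple and $Q_G$ is connected.

Each bounded component of the complement of $Q_G$ in the plane contains one connected piece of $G$. This piece does not touch the unbounded face and is crossed by no arrow, so its vertices have the same color. It is a tree, because $Q_G$ is connected. The arrows around it form an oriented cycle.

\begin{definition}
The complex $\CW(G)$ is obtained from $Q_G$ by attaching a $2$-cell along each of these cycles. The \textbf{potential} $W_G$ is the sum of the cycles around white trees minus the sum of the cycles around black trees.
\end{definition}

A grading of $(Q_G,W_G)$ is an integer $1$-cochain on $\CW(G)$ whose coboundary equals $1$ on every $2$-cell. The complex is a connected planar graph with all its holes filled, so $H^2=H^1=0$. Thus a grading exists and is unique up to a coboundary. In particular, $\coker E(Q_G,d)$ depends only on $G$.

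\subsection{Construction of the link $L_G$.}
Subdivide each edge with endpoints of the same color by a vertex of the other color. For every corner $(v,f)$, formed by a vertex $v$ and a face $f$, draw an arc joining the midpoints of the two edges of the corner. Orient it counterclockwise around $v$ if $v$ is white, and clockwise if $v$ is black. The arcs fit together into closed immersed curves, the \emph{strands}, which cross at the midpoints of edges.

Write $S^3=\{(x,\xi)\in\RR^2\times\RR^2:|x|^2+|\xi|^2=1\}$. The fiber over $x\in D$ is the circle of directions at $x$, and the fiber over a point of $\partial D$ is a point. The link $L_G$ consists of the pairs $(x,\xi)$ where $x$ lies on a strand and $\xi$ is positively tangent to it.

A regular homotopy of the strands lifts to an isotopy of the link provided it involves no \emph{direct tangency}, that is, no tangency of two branches going in the same direction. For example, the two crossings created by subdividing an edge can be removed. We orient $S^3$ so that two concentric circles of opposite orientations lift to the positive Hopf link. This is the link of a circular graph with one bounded face.

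As in \cite{GL}, the HOMFLY polynomial is defined by
$$
aP(L_+)-a^{-1}P(L_-)=zP(L_0),\qquad P(\text{unknot})=1.
$$
To get $\Ptop(L;q)$, take the term of highest degree in $a$ and substitute $a=q^{-1/2}$, $z=q^{1/2}-q^{-1/2}$. The Alexander polynomial is the specialization $a=1$, $z=t^{1/2}-t^{-1/2}$.

To get $R(Q;q)$, add $u$ frozen vertices to $Q$ so that the exchange matrix has really full rank, count the $\mathbb{F}_q$-points of the cluster variety, and divide by $(q-1)^u$. The result depends only on the mutation class. For an acyclic quiver with $n$ vertices \cite{LS,GL},
\begin{equation}\label{count}
R(Q;q)=\sum_{I}q^{|I|}(q-1)^{n-2|I|},
\end{equation}
where $I$ runs over the sets of pairwise non-adjacent vertices.

\subsection{The Alexander module.}

\begin{theorem}\label{alex}
For any grading $d$ of $(Q_G,W_G)$ we have $\mathcal{A}(L_G)\cong\coker E(Q_G,d)$.
\end{theorem}

\begin{proof}
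Put $X=S^3\setminus L_G$, so that $\mathcal A(L_G)=H_1(X;\Lambda)$. For a $\Lambda$-module $M$, let $\MM$ be the local system on $X$ with fiber $M$ in which meridians act by $t$. Since $H_0(X;\Lambda)=\Lambda/(1-t)=0$, we have $H^1(X;\MM)=\operatorname{Hom}_\Lambda(\mathcal{A}(L_G),M)$. By the Yoneda lemma it is enough to identify $H^1(X;\MM)$, naturally in $M$, with the solutions $(y_f)$ of $\sum_i y_iE_{if}=0$ in $M$. We view $H^1(X;\MM)$ as the set of isomorphism classes of $\MM$-torsors, and we work with the subdivided graph.

\medskip
\noindent\emph{Regions.} The strands cut $D$ into regions, one for each vertex and one for each face. Their total winding number $\omega$ is $1$ around white vertices, $-1$ around black vertices and $0$ in faces. The fiber over a point bounds the disk lying over a ray to $\partial D$. So the counterclockwise fiber has monodromy $t^{\pm\omega}$ with a universal sign, and we choose the generator $t$ so that the sign is $+$.

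Over a bounded face $f$ the system $\MM$ is trivial. We trivialize it by choosing a lift to the infinite cyclic cover. A torsor over $f$ is then determined by the translation $y_f\in M$ produced by the counterclockwise fiber. Over the unbounded face the fiber is contractible, and we put $y_\infty=0$.

Over a vertex $v$ a torsor has exactly one flat section, because $1-t^{\pm1}$ is invertible. The part of $X$ over an arc $(v,f)$ is contractible, since the tangent direction is removed from each fiber. So this section continues across the arc. We get a section $s_{v,f}$ on the side of $f$, which is flat away from the tangent direction.

\medskip
\noindent\emph{Crossings.} Draw an edge vertically, with its white vertex $w$ below and its black vertex $b$ above. Let $i$ be the face on the right and $j$ the face on the left, so that the arrow goes from $i$ to $j$. The arcs $(w,i)$ and $(b,j)$ pass through the crossing in direction $3\pi/4$. The arcs $(b,i)$ and $(w,j)$ pass in direction $5\pi/4$. The fiber of $X$ over the crossing has two components, which contain the directions $0$ and $\pi$.

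Let $\psi$ be the transport in $\MM$ from $i$ to $j$ in direction $0$. The arc $(w,i)$ can be crossed in any direction from $[-\pi,0]$, and the arc $(w,j)$ in any direction from $[0,\pi]$. Hence the transport in direction $\pi$ differs from $\psi$ by one clockwise turn over $w$, and it equals $t^{-1}\psi$.

For $\gamma\in\{0,\pi\}$ let $\delta_i^\gamma$ be the value of $s_{w,i}-s_{b,i}$ in direction $\gamma$, and define $\delta_j^\gamma$ in the same way. The sections $s_{b,i},s_{w,j}$ are flat along $[0,\pi]$, while $s_{w,i},s_{b,j}$ are flat along $[-\pi,0]$. Therefore
$$
\delta_i^\pi=\delta_i^0-y_i,\qquad \delta_j^\pi=\delta_j^0+y_j.
$$
The torsor extends over the two components of the fiber if and only if $\delta_j^0=\psi\delta_i^0$ and $\delta_j^\pi=t^{-1}\psi\delta_i^\pi$. These two conditions are equivalent to
\begin{equation}\label{cross}
(1-t)\delta_i^\pi=ty_i+t\psi^{-1}y_j,\qquad (1-t)\delta_j^0=ty_j+\psi y_i.
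\end{equation}

\medskip
\noindent\emph{Faces.} Travel counterclockwise along the boundary of a bounded face region $f$, with the direction pointing out of $f$. This direction is never tangent to a strand, and it makes one counterclockwise turn. At a crossing where $f=i$, the direction is $\pi$ and we pass from $b$ to $w$. At a crossing where $f=j$, the direction is $0$ and we pass from $w$ to $b$. Adding up the jumps of the sections gives
\begin{equation}\label{face}
y_f+\sum_{f=i}\delta_i^\pi-\sum_{f=j}\delta_j^0=0.
\end{equation}

Conversely, the elements $y_f$ and the jumps, subject to (\ref{face}), determine the torsor over $f$ together with its sections $s_{v,f}$, up to isomorphism. Over the unbounded face the jumps are arbitrary: that region is an annulus, and the jumps determine the monodromy around it. The sections prescribe the gluing along all arcs. So $H^1(X;\MM)$ is the set of solutions of (\ref{cross}) and (\ref{face}).

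Equations (\ref{cross}) express the jumps through the $y_f$. For an edge $e$ with bounded faces on both sides write $\psi=t^{d(e)}$. The two kinds of crossings alternate around $f$, so the terms $ty_f$ cancel when we substitute (\ref{cross}) into (\ref{face}). What remains is
\begin{equation}\label{final}
(1-t)y_f-\sum_{e:i\to f}t^{d(e)}y_i+\sum_{e:f\to j}t^{1-d(e)}y_j=0,
\end{equation}
with sums over edges between bounded faces.

\medskip
\noindent\emph{Degrees.} Let $v$ be a vertex not on the unbounded face. Follow the arcs around $v$ with the direction opposite to the strands, passing each crossing in the direction called $0$ above. This is a loop in $X$. Pushed into the adjacent faces, it has monodromy $\prod_{e\ni v}t^{d(e)}$. Pushed into the region of $v$, it is the counterclockwise fiber if $v$ is white and the clockwise fiber if $v$ is black. In both cases the monodromy is $t$. So $\sum_{e\ni v}d(e)=1$.

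In particular, the two halves of a subdivided edge give opposite arrows of total degree $1$, which cancel in (\ref{final}). A tree with $\nu$ vertices has $\nu-1$ edges, so the cycle around it has degree $\nu-(\nu-1)=1$. Thus $d$ restricts to a grading of $(Q_G,W_G)$, and (\ref{final}) is the system $\sum_i y_iE_{if}=0$. Any other grading differs from this one by a coboundary.
\end{proof}

\noindent\emph{Proof of the isomorphism in Theorem \ref{positive}.} Choose a grading of $(Q_{G'},W_{G'})$ and apply graded mutations along a sequence that turns $Q_{G'}$ into $Q_G$. This is possible by (a). We obtain a non-degenerate potential $W$ on $Q_G$ with a grading $d$. By Lemma \ref{mut} and Theorem \ref{alex},
$$
\coker E(Q_G,d)\cong\mathcal{A}(L_{G'}).
$$
By (b) and Proposition \ref{known}(ii), the boundary of every $2$-cell of $\CW(G)$ occurs in $W$, so it has degree $1$. Hence $d$ is also a grading of $(Q_G,W_G)$, and Theorem \ref{alex} gives $\coker E(Q_G,d)\cong\mathcal{A}(L_G)$. \hfill$\square$

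\section{Quivers and links of the graphs $G(p,r)$.}

\begin{definition}
The graph $G(p,r)$ is a wheel. It consists of a white \emph{hub}, a circular \emph{rim}, and $p$ doubled spokes followed by $r$ plain spokes. A \textbf{plain spoke} is an edge from the hub to a black vertex on the rim. A \textbf{doubled spoke} is a black vertex joined to the hub by two parallel edges and to a white vertex on the rim by one edge.
\end{definition}

The bounded faces are $p+r$ sectors and $p$ bigons. Throughout this section
$$
N=2p+r,\qquad m=p+1,\qquad k=r-2,
$$
so that $N=2m+k$. The quiver consists of a counterclockwise cycle $c$ of length $N$ around the hub, and one more arrow $x$ for each doubled spoke. This arrow forms an oriented triangle with the two arrows of $c$ at the bigon. Rim edges give no arrows. If $p+r\geq3$, then two consecutive sectors are joined by exactly one arrow, and the graph is simple. The potential is $c$ minus the sum of the $p$ triangles.

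Note that each arrow $x$ is a chord of $c$. For $p\geq1$ the chordless cells of the complex are just the triangles, and together with the quiver they form a subcomplex homotopy equivalent to a circle.

\subsection{Mutation of the graded quiver.}

\begin{lemma}\label{polygon}
Let $p\geq1$. The mutations at the $p$ bigons turn the quiver with potential of $G(p,r)$ into an $N$-gon with $2p$ clockwise arrows, $r$ counterclockwise arrows and zero potential.
\end{lemma}

\begin{proof}
Let $a,b$ be the arrows entering and leaving a bigon. The potential has the form $ab(U-x)+W_0$, where $abU=c$ and $W_0$ is minus the sum of the other triangles. The premutated potential is $[ab](U-x+b^*a^*)+W_0$. The substitution $x\mapsto x+U+b^*a^*$ turns it into $-[ab]x+W_0$. So the arrows $[ab]$ and $x$ are deleted, the arrows $a,b$ are reversed, and the new potential is $W_0$. At the remaining bigons the same argument applies with $U=0$.
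\end{proof}

\begin{proposition}\label{determinant}
For any grading of the quiver with potential of $G(p,r)$,
\begin{equation}\label{det}
\det E=\bigl(1-t^{p+1}\bigr)\bigl(1-(-1)^rt^{p+r-1}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{mut} we may compute on the $N$-gon. (For $p=0$ the quiver is already an $N$-gon.) The diagonal entries are $1-t$, and $E_{ij}E_{ji}=-t$ for adjacent vertices. The terms of the determinant that correspond to matchings of the $N$-gon add up to $\lambda_1^N+\lambda_2^N$, where $\lambda_1=1$ and $\lambda_2=-t$ are the roots of $\lambda^2=(1-t)\lambda+t$. Hence
$$
\det E=1+(-t)^N-(-1)^N(\Pi_++\Pi_-).
$$
Here $\Pi_\pm$ are the products of the off-diagonal entries read counterclockwise and clockwise, and $\Pi_+\Pi_-=(-t)^N$.

An arrow $e$ across a plain spoke contributes $-t^{d(e)}$ to $\Pi_+$. The reversed arrows $a^*,b^*$ at a bigon contribute $t^{1-d(a^*)}t^{1-d(b^*)}=t^{1+d(a)+d(b)}$. The hub cell gives $d(c)=1$. So $\Pi_+=(-1)^rt^{p+1}$ and $\Pi_-=t^{p+r-1}$, and (\ref{det}) follows.
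\end{proof}

\noindent\emph{Proof of Theorem \ref{main}(i).} By Lemma \ref{polygon} the two quivers are mutation equivalent to polygons with $2p$ arrows in one direction and $2r$ in the other. Mutations at sinks and sources rearrange these arrows in any order, so the two acyclic polygons are mutation equivalent. Both potentials are rigid by Proposition \ref{known}(i).

By Theorem \ref{alex} and Proposition \ref{determinant}, the Alexander polynomials of the two links are
$$
(1-t^{p+1})(1-t^{p+2r-1})\qquad\text{and}\qquad(1-t^{r+1})(1-t^{r+2p-1})
$$
up to factors $\pm t^i(1-t)^j$. Both products have constant term $1$ and a double zero at $t=1$. So they could agree up to such a factor only by being equal. They are not equal, since $r+1$ is smaller than the other three exponents. \hfill$\square$

\medskip
This pair also shows that hypothesis (b) of Theorem \ref{positive} cannot be dropped. For hypothesis (a), take $G=G(0,2p)$ and $G'=G(p,0)$ with $p\geq3$. The quiver of $G$ is a chordless oriented $2p$-cycle, and the quiver of $G'$ mutates to it by Lemma \ref{polygon}. The determinants $(1-t)(1-t^{2p-1})$ and $(1-t^{p+1})(1-t^{p-1})$ are different, and the same comparison applies. This completes the proof of Theorem \ref{positive}.

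\subsection{The HOMFLY polynomial.}
Let $\si_1,\si_2$ be the standard generators of the braid group on three strands, and put $J=\si_2\si_1^2\si_2$. Denote by $L(m,k)$ the closure of $J^{-m}\si_1^k$ with the orientation of the third strand reversed.

\begin{lemma}\label{link}
The link of $G(p,r)$ is $L(m,k)$.
\end{lemma}

\begin{proof}
Place a white vertex on the rim between every two consecutive spokes, and remove the pairs of crossings that come from subdivided edges. Between two spokes we see three concentric arcs. The inner and outer arcs go counterclockwise, and the middle arc goes clockwise. At a plain spoke the inner and outer arcs cross once and change places, while the middle arc continues clockwise. At a doubled spoke the inner and outer arcs continue, and the middle arc makes a clockwise curl that dips below the inner arc. So the diagram consists of a counterclockwise closed $2$-braid with $r$ crossings, and one clockwise curve $B$ with $p$ curls.

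Use polar coordinates $(\rho,\theta)$, and measure a direction by its angle $\varphi$ with the counterclockwise tangent of the circle $\rho=\mathrm{const}$. Moving the clockwise parts of $B$ across the $2$-braid creates no direct tangency. Hence we may assume the following.
\begin{enumerate}[label=(\roman*)]
\item The lift of the $2$-braid lies in a thin solid torus $V=\{|\rho-\rho_1|\leq\varepsilon,\ |\varphi|\leq\varepsilon\}$.
\item The curls occupy disjoint ranges of $\theta$. Along each curl $\varphi$ strictly decreases by $2\pi$, and along the rest of $B$ the angle $\theta$ strictly decreases.
\item At the points of $B$ with $|\varphi|\leq\varepsilon$ we have $\rho<\rho_1-\varepsilon$.
\end{enumerate}
Push the lift of $B$ inward to a torus $\rho=\rho_0$ of small radius, keeping $\theta$ and $\varphi$ fixed. By (ii) this is an isotopy, and by (iii) it avoids $V$.

The set $\rho\geq\rho_0$ in $S^3$ is an unknotted solid torus. Its meridian is the fiber, and its core is $O=\partial D$, oriented counterclockwise. The core of $V$ lies on a concentric torus and goes once around in $\theta$, so it is isotopic to $O$ in this solid torus. By our orientation convention, $O$ has linking number $-1$ with the counterclockwise fiber. Along the reversed curve $-B$, the angle $\theta$ makes one turn and the direction $\theta+\varphi$ makes $p+1=m$ turns. Therefore $O$ and $-B$ form a closed $2$-braid with linking number $-m$, which is the closure of $\si_1^{-2m}$.

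The link in $V$ is a $(2,\kappa)$-cable of $O$, where $\kappa$ is measured against the zero framing. For $r=0$ it is the lift of two concentric counterclockwise circles, so $\kappa=-2$. Each crossing adds a half twist, always of the same sign. For $r=2$ we get two overlapping counterclockwise circles, which can be pulled apart without a direct tangency, so $\kappa=0$. Hence $\kappa=r-2=k$ in general. Doubling one strand of $\si_1^{-2m}$ and inserting $k$ half twists gives $J^{-m}\si_1^k$.
\end{proof}

Write $z=s-s^{-1}$, and for $j\in\ZZ$ put
$$
F_j=\frac{s^j-(-s)^{-j}}{s+s^{-1}},\qquad \ell_j=F_{j+1}+F_{j-1}=s^j+(-s)^{-j}.
$$
These are polynomials in $z$, and $F_{j+1}=zF_j+F_{j-1}$.

\begin{proposition}\label{homfly}
For $m\geq0$ and $N=2m+k$,
\begin{equation}\label{P}
a^{N}P(L(m,k))=\ell_N+a^{-2m}\left(\frac{(a^2-1)(F_{k+1}-a^{-2}F_{k-1})}{z^2}-\ell_k\right).
\end{equation}
\end{proposition}

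\begin{proof}
Let $T_j$ be the HOMFLY polynomial of the closure of the $2$-braid $\si_1^j$. We have $T_1=1$, $T_0=(a-a^{-1})/z$ and $aT_j-a^{-1}T_{j-2}=zT_{j-1}$. Hence
\begin{equation}\label{T}
zT_j=a^{1-j}(F_{j+1}-a^{-2}F_{j-1}).
\end{equation}
The link $L(0,k)$ is the split union of this closure with an unknot. Its polynomial is $T_0T_k$, which agrees with (\ref{P}).

Let $m\geq1$. The full twist $\Delta^2=J\si_1^2$ is central, so $J^{-m}\si_1^k=J^{-1}\beta$, where
$$
\beta=J^{1-m}\si_1^k=\Delta^{2-2m}\si_1^{N-2}.
$$
The four crossings of $J^{-1}=\si_2^{-1}\si_1^{-2}\si_2^{-1}$ involve the reversed strand. So they are positive, and the oriented smoothing of a letter $\si_i^{-1}$ is the cap-cup tangle $e_i$. Apply the skein relation to one of the two middle crossings, and then to one crossing of the remaining $\si_2^{-2}$. Writing $[\,\cdot\,]$ for the polynomial of the closure and removing kinks, we get
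$$
[J^{-1}\beta]=a^{-4}[\beta]+a^{-3}z\,[e_2\beta]+a^{-1}z\,[\si_2^{-1}e_1\si_2^{-1}\beta].
$$

We use three isotopies of tangles. First, $\si_2^{-1}e_1\si_2^{-1}=\si_1e_2\si_1$. Second, a cap absorbs the full twist, so $e_2\Delta^{\pm2}=e_2$ up to kinks. Third, closing the third strand of $e_2$ gives the trivial $2$-braid. It follows that the last two brackets are $T_{N-2}$ and $T_N$. By (\ref{T}),
$$
P(L(m,k))=a^{-4}P(L(m-1,k))+a^{-N}(\ell_N-a^{-2}\ell_{N-2}).
$$
Thus $a^NP(L(m,k))-\ell_N$ is multiplied by $a^{-2}$ when $m$ increases by one. This proves (\ref{P}).
\end{proof}

At $a=1$ formula (\ref{P}) gives $\ell_N-\ell_k$, which equals (\ref{det}) up to a unit when $t=s^2$. This is a second proof, independent of Theorem \ref{alex}, that the links in Theorem \ref{main}(i) have different Alexander polynomials.

\medskip
\noindent\emph{Proof of Theorem \ref{main}(ii).} If $p\geq1$, then $m\geq2$, and the second summand in (\ref{P}) has negative degree in $a$. So the top term of $P$ is $a^{-N}\ell_N$, and
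\begin{equation}\label{top}
\Ptop(L_{G(p,r)};q)=q^N+(-1)^N.
\end{equation}
For $r=0$ this is $q^{2p}+1$.

By Lemma \ref{polygon} the quiver of $G(p,0)$ is mutation equivalent to an oriented $2p$-cycle, and hence to an orientation of the Dynkin diagram $D_{2p}$ \cite{FZ}. The largest set of pairwise non-adjacent vertices of this diagram has $p+1$ elements. By (\ref{count}), the point count has a pole of order exactly two at $q=1$. \hfill$\square$

\medskip
We end with what remains open. For $p,r\geq1$, formula (\ref{count}) applied to the $N$-gon gives $q^N+(-1)^N$. So by (\ref{top}) these wheels satisfy (A). The potentials of the counterexamples $G(p,0)$ are degenerate, by Lemma \ref{polygon} and Proposition \ref{known}(ii). We do not know whether (A) holds for all graphs with non-degenerate potential, or whether the hypotheses of Theorem \ref{positive} force the full HOMFLY polynomials to agree.

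Finally, (B) was motivated in \cite{GL} by Shapiro's conjecture \cite[Conjecture 6.17]{FPST} that plabic graphs with mutation equivalent quivers are related by moves and switches, together with the expectation that switches preserve the HOMFLY polynomial. Theorem \ref{main} shows that these two statements cannot both be true.

\begin{thebibliography}{STWZ}

\bibitem[Abr]{Abr} E.~Abrikosov, \emph{Quivers with potentials for cluster varieties associated to braid semigroups}, arXiv:1701.00672.

\bibitem[AO13]{AO13} C.~Amiot, S.~Oppermann, \emph{Algebras of acyclic cluster type: tree type and type $\widetilde A$}, Nagoya Math. J. 211 (2013).

\bibitem[AO14]{AO14} C.~Amiot, S.~Oppermann, \emph{Cluster equivalence and graded derived equivalence}, Doc. Math. 19 (2014).

\bibitem[Cas]{Cas} R.~Casals, \emph{Monodromy of plane curve singularities and quiver mutation}, arXiv:2608.12484.

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman, A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).

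\bibitem[FN]{FN} S.~Fomin, S.~Neville, \emph{Cyclically ordered quivers}, arXiv:2406.03604.

\bibitem[FPST]{FPST} S.~Fomin, P.~Pylyavskyy, E.~Shustin, D.~Thurston, \emph{Morsifications and mutations}, J. Lond. Math. Soc. 105 (2022).

\bibitem[FZ]{FZ} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003).

\bibitem[GL]{GL} P.~Galashin, T.~Lam, \emph{Plabic links, quivers, and skein relations}, Algebr. Comb. 7 (2024), arXiv:2208.01175.

\bibitem[GLS]{GLS} C.~Geiss, D.~Labardini-Fragoso, J.~Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. 290 (2016).

\bibitem[HI]{HI} M.~Herschend, O.~Iyama, \emph{Selfinjective quivers with potential and $2$-representation-finite algebras}, Compos. Math. 147 (2011).

\bibitem[LS]{LS} T.~Lam, D.~Speyer, \emph{Cohomology of cluster varieties I: Locally acyclic case}, Algebra Number Theory 16 (2022).

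\bibitem[Po]{Po} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Sch]{Sch} A.~Schwartz, \emph{The HOMFLY polynomial of a forest quiver}, arXiv:2410.00399.

\bibitem[STWZ]{STWZ} V.~Shende, D.~Treumann, H.~Williams, E.~Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019).

\end{thebibliography}

\end{document}
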